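\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\cov}{\mathit{cov}}
\newcommand{\score}{\mathit{score}}
\newcommand{\NP}{{\normalfont\textsf{NP}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Proportional Rules That Unrepresented Voters\\ Cannot Manipulate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In party-approval elections, anonymous rules cannot be both proportional and strategyproof.
Delemazure et al.\ (AAAI 2023) therefore proposed to exclude manipulation only by voters who approve no elected party, and asked whether this is compatible with weak proportional representation.
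We show that it is, for all numbers of voters, parties, and seats.
Our rule even satisfies proportional justified representation with the Droop quota, and it guarantees an average satisfaction above $(\ell-1)/2$ to cohesive groups that deserve $\ell$ seats.
It combines independent Chamberlin--Courant elections in which seats have different prices.
We also protect against voters with up to $t$ representatives at a cost of $t$ seats per group, and we extend the positive answer to elections with individual candidates.
\end{abstract}

\section{Introduction}

Parliaments and councils are expected to mirror their electorate: a group that makes up a third of the voters should receive about a third of the seats.
In \emph{party-approval elections} \cite{BGPSW}, each voter may support several parties, and the seats are divided among the parties on the basis of these ballots.
Very strong proportionality guarantees are attainable in this model.
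However, a proportional rule has to pay attention to whom it has already served, and voters can exploit this.
A voter may, for instance, conceal her support for a party that wins anyway and thereby appear underserved.
Delemazure, Demeulemeester, Eberl, Israel, and Lederer \cite{DDEIL} proved that manipulation is unavoidable. For $k\geq 3$ seats, at least four parties, and a number of voters divisible by $2k$, no anonymous rule is strategyproof and satisfies \emph{weak proportional representation}.
The latter axiom only asks that a party receives $\ell$ seats if an $\ell/k$ fraction of the voters approve this party and no other.

As a way out, they introduced \emph{strategyproofness for unrepresented voters}: a voter who approves no elected party must not be able to change this by lying.
These are the voters for whom a lie carries no risk, as they have no seat to lose.
Even this requirement is failed by most common rules.
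The exception identified in \cite{DDEIL} is Chamberlin--Courant approval voting, which maximizes the number of represented voters.
But this rule may give a single seat to a party that is the only choice of almost the whole electorate.
Delemazure et al.\ left open whether their axiom is compatible with weak proportional representation, and they suggested studying notions that lie between it and full strategyproofness.

We answer their question affirmatively.
The idea is to run several elections, called \emph{tiers}, that do not influence one another.
Tier $j$ selects a set of parties that represents as many voters as possible after deducting $j$ quotas of voters for every selected party.
Since no tier looks at the outcome of another, a voter cannot use one tier to gain influence in a second.
Although the tiers are not coordinated, it turns out that together they never ask for more seats than are available.
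Our results are as follows:

\begin{itemize}
\item The resulting anonymous rule is strategyproof for unrepresented voters and satisfies weak proportional representation, with no restriction on the numbers of voters, parties, or seats (Theorem~\ref{thm:main}).
\item Its guarantees go well beyond the question asked. It satisfies proportional justified representation with the Droop quota, it gives an average satisfaction above $(\ell-1)/2$ to cohesive groups that deserve $\ell$ seats, and it satisfies extended justified representation up to a factor of two.
\item For every $t<k$, manipulation by voters with at most $t$ representatives can be excluded while every cohesive group loses at most $t$ seats of its entitlement (Theorem~\ref{thm:t}).
\item The rule can be computed in polynomial time if the number of parties or of seats is bounded, and it is \NP-hard to compute in general (Proposition~\ref{prop:complexity}).
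\item When voters approve individual candidates, strategyproofness for unrepresented voters is compatible with justified representation together with lower quota for all groups of voters with identical ballots (Theorem~\ref{thm:abc}).
\end{itemize}

\subsection{Structure}

Section~\ref{sec:model} defines party-approval elections and the axioms.
Section~\ref{sec:tiers} presents the rule and proves the main theorem, and Section~\ref{sec:extensions} gives two variants.
We treat computational complexity in Section~\ref{sec:complexity} and individual candidates in Section~\ref{sec:abc}.
Section~\ref{sec:discussion} lists what remains open.

\subsection{Related Work}

The closest work is that of Delemazure et al.\ \cite{DDEIL}.
Besides the impossibility above, they show that Chamberlin--Courant approval voting \cite{CC} is the only Thiele rule that is strategyproof for unrepresented voters and gives a seat to every party that is the only choice of a $1/k$ fraction of the voters.
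A solution to their question must therefore lie outside of this class.
Our Lemma~\ref{lem:revealed} is the standard argument for the strategyproofness of welfare maximization, which also underlies their result on Chamberlin--Courant.

The party-approval model is due to Brill et al.\ \cite{BGPSW}, who show that Proportional Approval Voting (PAV) is core stable in it.
The representation axioms that we use originate in \emph{approval-based committee voting} \cite{ABCEFW,SEL,LS}; their Droop versions are studied by Casey and Elkind \cite{CE}.
Average satisfaction is analyzed by Skowron \cite{Skowron}, who proves the guarantee $(\ell-1)/2$ for Phragm\'en's sequential rule.
We obtain the same guarantee together with an incentive property.

For committees of individual candidates, Peters \cite{Peters} proved that proportionality, strategyproofness, and weak efficiency are incompatible, even if only Hylland free riding \cite{Hylland} has to be excluded.
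Later work considers irresolute rules \cite{KVVBE}, restricted kinds of manipulation \cite{Botan}, and rules that give up exact proportionality in exchange for strategic robustness \cite{SG}.
In contrast, our main result keeps proportionality exact and restricts who may manipulate.

Finally, charging a fixed price per selected party turns the Chamberlin--Courant objective into an uncapacitated facility location problem \cite{CFN}.
Varying such a price is a familiar way of handling a cardinality constraint \cite{JV}.
There, the aim is to find one suitable price, whereas we use the solutions for all multiples of the quota at once.

\section{The Model}\label{sec:model}

Let $[k]=\{1,\dots,k\}$.
There is a set $N=[n]$ of voters, a set $P$ of $m$ parties, and a number $k\geq1$ of seats.
Each voter $i$ submits a nonempty ballot $A_i\subseteq P$, and $A=(A_1,\dots,A_n)$ is the \emph{profile}.
We write $N_p$ for the set of voters who approve party $p$.

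A \emph{committee} is a function $W\colon P\to\mathbb N_0$ with $\sum_{p}W(p)=k$.
We list committees as multisets, as in $[a,a,b]$, and set $W(X)=\sum_{p\in X}W(p)$ for $X\subseteq P$.
The \emph{satisfaction} of voter $i$ is $W(A_i)$, and she is \emph{unrepresented} if $W(A_i)=0$.
A \emph{rule} $f$ maps every profile to a committee.
It is \emph{anonymous} if permuting the voters does not change the outcome.

A set $X\subseteq P$ \emph{covers} voter $i$ if $A_i\cap X\neq\emptyset$, and $\cov_A(X)$ is the number of voters that $X$ covers.
Throughout the paper,
\[
q=\frac{n}{k+1}
\]
is the Droop quota. It need not be an integer.

\subsection{Proportionality}

A nonempty group $S\subseteq N$ is \emph{cohesive} if some party is approved by all of its members.
We write $A_S=\bigcup_{i\in S}A_i$.
A rule satisfies one of the following axioms if, for every profile and every $\ell\in[k]$, its outcome $W$ has the stated property.

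\begin{itemize}
\item \textbf{Weak proportional representation} \cite{DDEIL}: If at least $\ell n/k$ voters have the ballot $\{p\}$, then $W(p)\geq\ell$.
\item \textbf{Proportional justified representation (PJR)}: If $S$ is cohesive and $|S|\geq\ell n/k$, then $W(A_S)\geq\ell$.
\item \textbf{Droop-PJR}: If $S$ is cohesive and $|S|>\ell q$, then $W(A_S)\geq\ell$.
\item \textbf{Extended justified representation (EJR)}: If $S$ is cohesive and $|S|\geq\ell n/k$, then $W(A_i)\geq\ell$ for some $i\in S$.
\end{itemize}

Since $n/k>q$, Droop-PJR implies PJR, which in turn implies weak proportional representation.
The case $\ell=1$ of PJR is called \emph{justified representation} (JR), and the case $\ell=1$ of Droop-PJR is called Droop-JR.

\subsection{Strategyproofness}

A profile $A'$ is an \emph{$i$-variant} of $A$ if the two agree on all voters other than $i$.

\begin{definition}
Let $t\geq0$ be an integer.
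A rule $f$ is \emph{$t$-strategyproof} if $f(A')(A_i)\leq f(A)(A_i)$ holds for every profile $A$, every voter $i$ with $f(A)(A_i)\leq t$, and every $i$-variant $A'$ of $A$.
It is \emph{strategyproof for unrepresented voters} if it is $0$-strategyproof.
\end{definition}

Full strategyproofness is the case $t=k-1$.
An obvious attempt at the open question is to maximize the number of represented voters among the committees that satisfy weak proportional representation.
This does not work.

\begin{example}\label{ex:naive}
Let $k=3$ and consider the following $30$ ballots:
\[
19\times\{a\},\quad 3\times\{x,z\},\quad 3\times\{y,z\},\quad 2\times\{x\},\quad 2\times\{y\},\quad 1\times\{z\}.
\]
Party $a$ is owed one seat.
The committee $[a,x,y]$ represents everybody except the last voter and is the unique optimum.
If the last voter reports $\{a\}$ instead, then $a$ is owed two seats.
The best use of the single remaining seat is now $z$, which covers six voters, while $x$ and $y$ cover five each.
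Thus the last voter gains a representative by lying.
\end{example}

In this example, the manipulator affects one part of the decision in order to change the conditions under which another part is made.
The rule of the next section removes this possibility.

\section{Tiered Chamberlin--Courant}\label{sec:tiers}

Fix a linear order on the subsets of $P$ that compares sets first by size, with smaller sets coming first, and then lexicographically.
For $j\in\{0,1,\dots,k\}$ and $X\subseteq P$, let
\[
s_j(X)=\cov_A(X)-j\cdot q\cdot|X|.
\]

\begin{definition}
\emph{Tier} $1$ is the first nonempty set $X_1\subseteq P$ that maximizes $s_1$ among the nonempty sets.
For $j\in\{2,\dots,k\}$, \emph{tier} $j$ is the first set $X_j\subseteq P$ that maximizes $s_j$ among all sets, including the empty one.
\emph{Tiered Chamberlin--Courant (TCC)} gives each party one seat for every tier that contains it.
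All remaining seats go to parties in $X_1\cup\dots\cup X_k$.
\end{definition}

The proofs do not depend on how the remaining seats are divided among these parties, provided that the division is anonymous.
For concreteness, we assign them one at a time to the party $p\in X_1\cup\dots\cup X_k$ with the largest value of $\sum_{i\in N_p}1/(W(A_i)+1)$, where $W$ is the current partial committee and ties are broken in a fixed order.

\begin{example}\label{ex:tiers}
Let $k=5$ and $n=30$, so that $q=5$, and let the ballots be
\[
6\times\{a,c\},\quad 6\times\{b,c\},\quad 3\times\{a\},\quad 3\times\{b\},\quad 12\times\{d\}.
\]
At price $5$, the best set is $X_1=\{a,b,d\}$, with score $30-15=15$.
At price $10$, the best set is $X_2=\{c,d\}$, with score $24-20=4$.
No party has $15$ approvals, so the other tiers are empty.
The outcome is $[a,b,c,d,d]$.
Note that the tiers are not nested.
\end{example}

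\begin{theorem}\label{thm:main}
For all $n$, $m$, and $k$, TCC is a well-defined anonymous rule that is strategyproof for unrepresented voters.
Moreover, for every profile with outcome $W$, every cohesive group $S$, and every integer $\ell\geq1$:
\begin{enumerate}
\item[(i)] if $|S|>\ell q$, then $W(A_S)\geq\ell$;
\item[(ii)] if $|S|>\ell q$, then $\frac{1}{|S|}\sum_{i\in S}W(A_i)>\frac{\ell-1}{2}$;
\item[(iii)] if $|S|>(2\ell-1)q$, then $W(A_i)\geq\ell$ for some $i\in S$.
\end{enumerate}
In particular, TCC satisfies Droop-PJR, and hence weak proportional representation.
\end{theorem}

Anonymity is clear from the definition.
We prove the other parts in the following three subsections.

\subsection{The Tiers Fit into the Committee}

Each tier may on its own use up to $k$ seats, and tier $j$ may use about $k/j$.
Adding these bounds would give roughly $k\ln k$ seats.
However, a tier can only be large if the optimal score drops sharply at its price, and the total drop is at most $n$.

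\begin{lemma}\label{lem:fit}
For every profile, $1\leq\sum_{j=1}^k|X_j|\leq k$.
\end{lemma}

\begin{proof}
The lower bound holds because $X_1\neq\emptyset$.

For the upper bound, suppose first that $|N_p|\leq q$ for all parties $p$.
Then, for all $j\geq1$, every nonempty set $X$, and every $p\in X$,
\[
s_j(X)\leq\sum_{p'\in X}\bigl(|N_{p'}|-jq\bigr)\leq|N_p|-jq=s_j(\{p\})\leq0.
\]
Ties are broken in favor of smaller sets. Hence $X_1$ is a singleton and all other tiers are empty, so the sum equals $1$.

Now suppose that $|N_p|>q$ for some party $p$.
Then $s_1(\{p\})>0=s_1(\emptyset)$, so $X_1$ is the first maximizer of $s_1$ among all sets.
Let $F(j)=\max_{X\subseteq P}s_j(X)$.
For every $j\in[k]$, evaluating $s_{j-1}$ at $X_j$ gives
\begin{equation}\label{eq:drop}
F(j-1)\geq s_{j-1}(X_j)=s_j(X_j)+q|X_j|=F(j)+q|X_j|.
\end{equation}
Let $J$ be the largest index with $X_J\neq\emptyset$.
The empty set has score $0$ and precedes $X_J$, so $F(J)>0$.
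Also, $F(0)\leq n$.
Summing \eqref{eq:drop} over $j\in[J]$ yields
\[
q\sum_{j=1}^{k}|X_j|=q\sum_{j=1}^{J}|X_j|\leq F(0)-F(J)<n=(k+1)q.
\]
The total size of the tiers is therefore an integer smaller than $k+1$.
\end{proof}

So the tiers use at most $k$ seats, and there is always a party that can receive the remaining ones.
This shows that TCC is well defined.

\subsection{Proportionality}

\begin{lemma}\label{lem:cover}
For every cohesive group $S$ and every $j\in[k]$, tier $X_j$ covers at least $|S|-jq$ members of $S$.
\end{lemma}

\begin{proof}
Let $p$ be approved by all members of $S$, and let $r$ be the number of members of $S$ that $X_j$ does not cover.
If $r>jq$, then $p\notin X_j$, and the nonempty set $X_j\cup\{p\}$ has score at least $s_j(X_j)+r-jq>s_j(X_j)$.
This contradicts the choice of $X_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (i)--(iii)]
Let $S$ be cohesive with $|S|>\ell q$.
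As $|S|\leq(k+1)q$, we have $\ell\leq k$.

By Lemma~\ref{lem:cover}, each of $X_1,\dots,X_\ell$ covers a member of $S$ and thus contains a party from $A_S$.
Different tiers award different seats, even if they contain the same party.
Hence $W(A_S)\geq\ell$, which is (i).

Next, the satisfaction of a voter is at least the number of tiers that cover her.
By Lemma~\ref{lem:cover} and $\ell q<|S|$,
\[
\sum_{i\in S}W(A_i)\geq\sum_{j=1}^{\ell}\bigl(|S|-jq\bigr)=\ell|S|-\frac{\ell+1}{2}\,\ell q>\frac{\ell-1}{2}\,|S|.
\]
This is (ii).
Finally, applying (ii) with $2\ell-1$ in place of $\ell$ gives an average satisfaction above $\ell-1$.
Satisfactions are integers, so (iii) follows.
\end{proof}

\subsection{Strategyproofness}

We state the key step in a general form, since we use it again in Section~\ref{sec:abc}.

\begin{lemma}\label{lem:revealed}
Let $\mathcal X$ be a finite, linearly ordered family of sets, let $B$ be a set, and let $s,s'\colon\mathcal X\to\mathbb R$ satisfy
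\[
s'(X)\geq s(X)\ \text{ if }X\cap B=\emptyset,
\qquad
s'(X)\leq s(X)\ \text{ if }X\cap B\neq\emptyset.
\]
If the first maximizer of $s$ is disjoint from $B$, then so is the first maximizer of $s'$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the first maximizers of $s$ and $s'$, respectively.
Suppose that $X\cap B=\emptyset$ and $Y\cap B\neq\emptyset$.
Then
\begin{equation}\label{eq:chain}
s(Y)\leq s(X)\leq s'(X)\leq s'(Y)\leq s(Y).
\end{equation}
So all four values are equal, and both sets maximize both functions.
As $X\neq Y$, each of the two sets must then precede the other, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tier-sp}
Let $A'$ be an $i$-variant of $A$, and let $X_j$ and $X'_j$ be tier $j$ for $A$ and $A'$, respectively.
If $X_j\cap A_i=\emptyset$, then $X'_j\cap A_i=\emptyset$.
\end{lemma}

\begin{proof}
A set that is disjoint from $A_i$ does not cover voter $i$ in $A$, so a change of her ballot cannot lower its coverage.
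A set that meets $A_i$ already covers her in $A$, so a change of her ballot cannot raise its coverage.
The term $jq|X|$, the family of admissible sets, and their order do not depend on the ballots.
Thus Lemma~\ref{lem:revealed} applies with $B=A_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, strategyproofness]
Let voter $i$ be unrepresented in profile $A$, and let $A'$ be an $i$-variant of $A$.
Every party in a tier has a seat, so all tiers for $A$ are disjoint from $A_i$.
By Lemma~\ref{lem:tier-sp}, the same is true of all tiers for $A'$.
Every seat, including each of the remaining seats, goes to a party in some tier.
Hence no party in $A_i$ receives a seat in $A'$.
\end{proof}

Lemma~\ref{lem:tier-sp} also restricts voters who are represented: no lie increases the number of tiers that contain a party from a voter's true ballot.
The proofs of (ii) and (iii) count only these tiers.
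Consequently, if satisfaction is measured by the number of covering tiers, then TCC is fully strategyproof and retains both guarantees.

\section{Two Variants}\label{sec:extensions}

\subsection{Voters with Few Representatives}

We now turn to the notions between strategyproofness for unrepresented voters and full strategyproofness.
By the impossibility in \cite{DDEIL}, anonymous rules cannot keep proportionality exact for all $t$.
An additive loss of $t$ seats suffices.

\begin{theorem}\label{thm:t}
For all $n$, $m$, $k$, and $t\in\{0,\dots,k-1\}$, there is an anonymous $t$-strategyproof rule whose outcome $W$ satisfies $W(A_S)\geq\ell-t$ for every $\ell\in[k]$ and every cohesive group $S$ with $|S|\geq\ell n/k$.
\end{theorem}

\begin{proof}
Let $b=t+1$ and $K=\lfloor k/b\rfloor\geq1$.
Compute the outcome $V$ of TCC for $K$ seats.
Give each party $p$ exactly $b\cdot V(p)$ seats, and give the other $k-bK$ seats to the first party with $V(p)>0$.

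Every elected party has at least $b$ seats.
So a voter with satisfaction at most $t$ is unrepresented in $V$.
By Theorem~\ref{thm:main}, whatever she reports, no party from her true ballot is elected.
Hence the rule is $t$-strategyproof.

Let $h=\lfloor\ell/b\rfloor$, so that $bh\geq\ell-t$.
If $h=0$, there is nothing more to show.
Otherwise, $b(K+1)>k$ gives
\[
|S|\geq\frac{bh\,n}{k}>h\cdot\frac{n}{K+1}.
\]
By Theorem~\ref{thm:main}(i) for $K$ seats, $V(A_S)\geq h$.
Thus $W(A_S)\geq bh\geq\ell-t$.
\end{proof}

\subsection{Pareto Optimality}

Party $p'$ \emph{dominates} party $p$ if $N_p\subsetneq N_{p'}$.
As in \cite{DDEIL}, a rule is \emph{Pareto optimal} if it never gives a seat to a dominated party.
TCC can elect a dominated party as a result of tiebreaking.
This can be avoided by breaking ties according to an order of the voters.

\begin{proposition}\label{prop:pareto}
There is a Pareto optimal rule that has all properties in Theorem~\ref{thm:main} except anonymity.
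\end{proposition}

\begin{proof}
We change only how $X_j$ is chosen among the admissible maximizers of $s_j$.
First, keep the maximizers of minimum size.
Second, keep those whose set of covered voters is lexicographically largest as a vector in $\{0,1\}^n$.
Third, take one with the largest value of $\sum_{p\in X}|N_p|$.
The proofs of Lemmas~\ref{lem:fit} and~\ref{lem:cover} only use that $X_j$ is a maximizer of minimum size, so they remain valid.

Suppose that $p\in X_j$ is dominated by $p'$.
The set $Y=(X_j\setminus\{p\})\cup\{p'\}$ is nonempty, is not larger than $X_j$, and covers every voter that $X_j$ covers.
Since $X_j$ is a maximizer, $Y$ has the same size and covers the same voters.
But $Y$ is better by the third criterion, a contradiction.
Hence the rule is Pareto optimal.

It remains to check Lemma~\ref{lem:tier-sp}.
Suppose that $X=X_j$ is disjoint from $A_i$ while $Y=X'_j$ is not.
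As before, equality holds throughout \eqref{eq:chain}.
So both sets are maximizers in both profiles, and $|X|=|Y|$ by the first criterion.
Moreover, neither set changes its coverage between $A$ and $A'$.
As only the ballot of $i$ changes, each of them covers the same voters in both profiles.
These two sets of voters are different, because only $Y$ covers $i$.
The second criterion therefore strictly prefers the same one of $X$ and $Y$ in both profiles, a contradiction.
\end{proof}

\section{Computational Complexity}\label{sec:complexity}

Like Chamberlin--Courant approval voting, TCC has to solve a covering problem.
This is unproblematic in elections with few parties.
As in \cite{BGPSW}, we assume that $k$ is given in unary.

\begin{proposition}\label{prop:complexity}
The outcome of TCC can be computed in time $\min\{2^m,(m+1)^k\}\cdot\mathrm{poly}(n,m,k)$.
It is \NP-hard to decide whether this outcome represents every voter.
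\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fit}, every tier has at most $k$ members.
So it suffices to evaluate $s_1,\dots,s_k$ on all sets of at most $k$ parties, which gives the running time.

For hardness, we reduce from \textsc{Exact Cover by 3-Sets} \cite{GJ}.
We are given $3r$ elements and a family of triples, and we ask whether $r$ of the triples cover all elements.
We may assume that $r\geq3$ and that every element lies in some triple.
Let the elements be the voters and the triples be the parties, with each voter approving the triples that contain her.
Set $k=r$, so that $q=3r/(r+1)<3$.

Every set $X$ satisfies
\[
s_1(X)\leq\min\{3|X|,3r\}-q|X|\leq(3-q)r,
\]
and equality holds throughout if and only if $X$ is an exact cover.
So if an exact cover exists, then $X_1$ is one, and every voter is represented.
Conversely, if $r$ seats represent all $3r$ voters, then the elected triples form an exact cover.
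\end{proof}

\section{Elections with Individual Candidates}\label{sec:abc}

We finally consider approval-based committee voting.
Here, ballots are nonempty subsets of a set $C$ of $m\geq k$ candidates, a committee is a set $W\subseteq C$ of size $k$, and the satisfaction of voter $i$ is $|W\cap A_i|$.
Droop-JR and $t$-strategyproofness are defined as before.
TCC is not available in this setting, because a candidate cannot take a second seat.

Let $n_B$ be the number of voters with ballot $B$.
The counterpart of weak proportional representation is the following axiom, which we impose on all ballots and not only on singletons.

\begin{itemize}
\item \textbf{Lower quota for identical ballots}: If $n_B>\ell q$ for a ballot $B$ and an integer $\ell\geq1$, then $|W\cap B|\geq\min\{\ell,|B|\}$.
\end{itemize}

This axiom implies lower quota on party-list profiles, as well as the proportionality axiom in the impossibility of Peters \cite{Peters}.
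To satisfy it, we let each committee member serve at most $q$ voters \emph{of each ballot type}.
This resembles Monroe's rule \cite{Monroe}, in which the capacity applies to all voters together.
For $X\subseteq C$, let
\[
\score_A(X)=\sum_{\emptyset\neq B\subseteq C}g_B\bigl(|X\cap B|\bigr),
\qquad\text{where } g_B(u)=\min\{n_B,\,qu\}.
\]
\emph{Capped Chamberlin--Courant} returns the first committee, in a fixed order, that maximizes $\score_A$.

\begin{theorem}\label{thm:abc}
For all $n$ and $m\geq k$, Capped Chamberlin--Courant is anonymous, satisfies Droop-JR and lower quota for identical ballots, and is strategyproof for unrepresented voters.
\end{theorem}

\begin{proof}
Anonymity is clear.
Let $W$ be the outcome for profile $A$.
We begin with an exchange argument of the kind used for PAV in \cite{ABCEFW}.
Let $c\notin W$ and $W^+=W\cup\{c\}$.
For $d\in W^+$, define $\lambda(d)=\score_A(W^+)-\score_A(W^+\setminus\{d\})$.
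Since $W$ is optimal, $\lambda(d)\geq\lambda(c)$ for all $d\in W^+$.
Each $g_B$ is concave with $g_B(0)=0$, so $u\,(g_B(u)-g_B(u-1))\leq g_B(u)$ for all $u\geq1$.
With $u_B=|W^+\cap B|$, we obtain
\begin{equation}\label{eq:swap}
(k+1)\lambda(c)\leq\sum_{d\in W^+}\lambda(d)=\sum_{B:\,u_B\geq1}u_B\bigl(g_B(u_B)-g_B(u_B-1)\bigr)\leq\score_A(W^+)\leq n.
\end{equation}

\emph{Lower quota.}
Suppose that $n_B>\ell q$ and $|W\cap B|<\min\{\ell,|B|\}$.
Choose $c\in B\setminus W$.
Then $u_B\leq\ell$, so $g_B(u_B)=qu_B<n_B$.
It follows that $\lambda(c)\geq q$ and $\score_A(W^+)<n=(k+1)q$.
This contradicts \eqref{eq:swap}.
In particular, the case $\ell=1$ shows that
\begin{equation}\label{eq:small}
W\cap B=\emptyset\quad\text{implies}\quad n_B\leq q.
\end{equation}

\emph{Droop-JR.}
Suppose that a group $S$ of more than $q$ unrepresented voters all approve a candidate $c$.
Then $c\notin W$.
By \eqref{eq:small}, adding $c$ raises the term of every ballot $B$ that occurs in $S$ from $0$ to $n_B$.
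Hence $\lambda(c)\geq|S|>q$, which again contradicts \eqref{eq:swap}.

\emph{Strategyproofness.}
Let voter $i$ be unrepresented, let $B=A_i$, and let $A'$ be an $i$-variant of $A$ in which she reports $B'\neq B$.
Only the terms of $B$ and $B'$ change.
For every committee $X$, the term of $B'$ grows by an amount between $0$ and $1$.
If $X\cap B=\emptyset$, then the term of $B$ stays $0$, and so $\score_{A'}(X)\geq\score_A(X)$.
If $X\cap B\neq\emptyset$, then by \eqref{eq:small} the term of $B$ falls from $n_B$ to $n_B-1$, and so $\score_{A'}(X)\leq\score_A(X)$.
By Lemma~\ref{lem:revealed}, the outcome for $A'$ is disjoint from $B$.
\end{proof}

In this setting, the restriction to unrepresented voters cannot be relaxed in general.
This follows from the base case of Peters' impossibility, whose proof needs only manipulators with at most one representative.
We recall his argument so that this can be checked.

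\begin{proposition}[Peters \cite{Peters}]\label{prop:peters}
For $n=k=3$ and $m=4$, no $1$-strategyproof committee rule satisfies lower quota for identical ballots.
\end{proposition}

\begin{proof}
Here $q<1$, so the candidate on any singleton ballot is elected.
Suppose that the ballots are $xy$, $z$, and $w$, in some order, and that the outcome is $\{x,z,w\}$.
Change the ballot $z$ to $xz$.
This voter could obtain both $x$ and $z$ by reporting $z$, so the outcome remains $\{x,z,w\}$.
Now change the ballot $xy$ to $y$.
Then $y$ and $w$ are elected.
Candidate $x$ is not, as otherwise this voter would have improved from one representative to two.
So the outcome is $\{y,z,w\}$.

In the profile $(ab,c,d)$ we may assume by symmetry that $a$ is elected.
Underlining the elected candidate on the ballot of size two, seven applications of the step above give
\begin{multline*}
(\underline{a}b,c,d)\to(b,a\underline{c},d)\to(b,a,c\underline{d})\to(b,\underline{a}d,c)\\
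\to(b,d,a\underline{c})\to(b,c\underline{d},a)\to(b,c,\underline{a}d)\to(a\underline{b},c,d).
\end{multline*}
The first and the last profile are equal but have different outcomes, a contradiction.
\end{proof}

\section{Discussion and Research Directions}\label{sec:discussion}

We have shown that the conflict between proportionality and strategyproofness in party-approval elections disappears when only unrepresented voters are considered as manipulators (Theorem~\ref{thm:main}).
This settles the question of Delemazure et al.\ \cite{DDEIL}, with Droop-PJR in place of weak proportional representation.
Our construction has a cost.
Since seats that the tiers leave unused go to parties that are already elected, TCC can leave many more voters unrepresented than Chamberlin--Courant approval voting does.
In Example~\ref{ex:naive}, where no party other than $a$ reaches the Droop quota, it gives all three seats to $a$.

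Several questions remain open.
First, we obtain EJR only up to a factor of two. Is exact EJR, or even core stability, compatible with strategyproofness for unrepresented voters?
Second, for individual candidates, our guarantee beyond the first seat applies to groups with identical ballots. Can it be extended to PJR?
Third, Theorem~\ref{thm:t} loses $t$ seats, and we do not know whether any loss is necessary for $t=1$ in party-approval elections.
Finally, it would be interesting to know whether the properties of Theorem~\ref{thm:main} can be achieved in polynomial time when the numbers of parties and seats are both unbounded.

\begin{thebibliography}{99}

\bibitem{ABCEFW}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem{Botan}
S.~Botan.
Manipulability of Thiele methods on party-list profiles.
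In \emph{Proceedings of AAMAS}, 2021.

\bibitem{BGPSW}
M.~Brill, P.~G\"olz, D.~Peters, U.~Schmidt-Kraepelin, and K.~Wilker.
Approval-based apportionment.
\emph{Mathematical Programming}, 203:77--105, 2024.

\bibitem{CE}
M.~M. Casey and E.~Elkind.
Justified representation: From Hare to Droop.
arXiv:2508.00811, 2025.

\bibitem{CC}
J.~R. Chamberlin and P.~N. Courant.
Representative deliberations and representative decisions: Proportional representation and the Borda rule.
\emph{American Political Science Review}, 77(3):718--733, 1983.

\bibitem{CFN}
G.~Cornu\'ejols, M.~L. Fisher, and G.~L. Nemhauser.
Location of bank accounts to optimize float: An analytic study of exact and approximate algorithms.
\emph{Management Science}, 23(8):789--810, 1977.

\bibitem{DDEIL}
T.~Delemazure, T.~Demeulemeester, M.~Eberl, J.~Israel, and P.~Lederer.
Strategyproofness and proportionality in party-approval multiwinner elections.
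In \emph{Proceedings of AAAI}, 2023. arXiv:2211.13567.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem{Hylland}
A.~Hylland.
Proportional representation without party lists.
In \emph{Rationality and Institutions}. Universitetsforlaget, 1992.

\bibitem{JV}
K.~Jain and V.~V. Vazirani.
Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation.
\emph{Journal of the ACM}, 48(2):274--296, 2001.

\bibitem{KVVBE}
B.~Kluiving, A.~de~Vries, P.~Vrijbergen, A.~Boixel, and U.~Endriss.
Analysing irresolute multiwinner voting rules with approval ballots via SAT solving.
In \emph{Proceedings of ECAI}, 2020.

\bibitem{LS}
M.~Lackner and P.~Skowron.
\emph{Multi-Winner Voting with Approval Preferences}.
Springer, 2023.

\bibitem{Monroe}
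B.~L. Monroe.
Fully proportional representation.
\emph{American Political Science Review}, 89(4):925--940, 1995.

\bibitem{Peters}
D.~Peters.
Proportionality and strategyproofness in multiwinner elections.
In \emph{Proceedings of AAMAS}, 2018. Revised version: arXiv:2104.08594.

\bibitem{SEL}
L.~S\'anchez-Fern\'andez, E.~Elkind, M.~Lackner, N.~Fern\'andez, J.~A. Fisteus, P.~Basanta~Val, and P.~Skowron.
Proportional justified representation.
In \emph{Proceedings of AAAI}, 2017.

\bibitem{SG}
D.~Sinay and R.~Gonen.
Trading proportionality for strategic robustness in multi-winner approval voting.
arXiv:2607.24676, 2026.

\bibitem{Skowron}
P.~Skowron.
Proportionality degree of multiwinner rules.
In \emph{Proceedings of ACM EC}, 2021.

\end{thebibliography}

\end{document}
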